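\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\newcommand\NN{{\mathbb N}}
\newcommand\RR{{\mathbb R}}
\newcommand\Sp{{\mathbb S}^2}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}

\begin{document}
\title[A short proof of the smoothing effect]
{A short proof of the smoothing effect\\ for the homogeneous non-cutoff\\ Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q20, 35B65, 76P05, 82C40}
\keywords{Boltzmann equation, weak solution, smoothing effect, frozen coefficients.}

\begin{abstract}
Alexandre, Morimoto, Ukai, Xu and Yang showed that weak solutions of the spatially homogeneous non-cutoff Boltzmann equation with bounded moments become Schwartz functions of the velocity. We give a short self-contained proof, by duality in $L^1$. It covers the whole range $\gamma+2s>0$ at once, and it does not need the entropy dissipation bound which they assume when $\gamma\le-1$.
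\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We study the Cauchy problem
\begin{equation}\label{cauchy}
\partial_t f=Q(f,f),\qquad f|_{t=0}=f_0,
\end{equation}
for a velocity distribution $f(t,v)\ge0$, $t\ge0$, $v\in\RR^3$, where
\[
Q(f,f)(v)=\int_{\RR^3}\int_{\Sp}B(v-v_*,\sigma)\big\{f(v'_*)f(v')-f(v_*)f(v)\big\}\,d\sigma dv_* .
\]
A collision will be described by the relative velocity $z=v-v_*$ and the jump $h$:
\[
v'=v+h,\qquad v'_*=v_*-h,\qquad h=h(z,\sigma)=\tfrac12(|z|\sigma-z).
\]
Writing $\sigma=\cos\theta\,\frac z{|z|}+\sin\theta\,\omega$, with $\omega$ on the unit circle orthogonal to $z$, we have
\begin{equation}\label{jump}
h=-\sin^2(\theta/2)\,z+\tfrac12|z|\sin\theta\,\omega,\qquad |h|=|z|\sin(\theta/2).
\end{equation}
The cross section is assumed to satisfy
\begin{equation}\label{kernel}
B(z,\sigma)=|z|^\gamma b(\cos\theta),\qquad \lim_{\theta\to0+}\theta^{2+2s}b(\cos\theta)=K\in\,]0,\infty[,
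\end{equation}
with $0<s<1$ and $\gamma+2s>0$. As usual, $b$ is non-negative, vanishes for $\theta>\pi/2$, and is integrable away from $\theta=0$.

Our aim is an elementary proof that weak solutions of \eqref{cauchy} are smooth at positive times. To define them, put $\la v\ra=(1+|v|^2)^{1/2}$ and $\|g\|_{L^p_\ell}=\|\la v\ra^\ell g\|_{L^p}$, and let $\Lambda\varphi(v,v_*,\theta)$ be the mean over $\omega$ of
\[
\varphi(v+h)+\varphi(v_*-h)-\varphi(v)-\varphi(v_*).
\]
This expression equals $h\cdot(\nabla\varphi(v)-\nabla\varphi(v_*))+O(|h|^2\|\nabla^2\varphi\|_{L^\infty})$, and the mean of $h$ is $-\sin^2(\theta/2)z$. Hence
\begin{equation}\label{taylor}
|\Lambda\varphi|\le C\min\big\{\|\varphi\|_{L^\infty},\ |z|^2\theta^2\|\nabla^2\varphi\|_{L^\infty}\big\}.
\end{equation}
Since $\gamma+2>0$, the integral
\[
\cQ_B(g_1,g_2;\varphi)=\frac12\iiint B(v-v_*,\sigma)\,g_1(v_*)g_2(v)\,\Lambda\varphi\,d\sigma dv_*dv
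\]
converges absolutely for $g_1,g_2\in L^1_{\gamma+2}$ and $\varphi\in W^{2,\infty}$. The quantity $\cQ_B(f,f;\varphi)$ is the standard meaning of $\int Q(f,f)\varphi\,dv$. We use the same notion of solution as \cite{amuxy}, which comes from Villani \cite{villani}.

\begin{defi}\label{defi}
Let $f_0\ge0$ with $f_0(1+|v|^2+\log(1+f_0))\in L^1$. A non-negative $f\in C(\RR^+;\cD'(\RR^3))\cap L^1_{\rm loc}(\RR^+;L^1_{2+\max\{\gamma,0\}})$ with $f(0)=f_0$ is a weak solution of \eqref{cauchy} if the following holds for every $t\ge0$. The function $f(t)$ belongs to $L^1_2\cap L\log L$, it has the same mass, momentum and energy as $f_0$, it satisfies $\int f(t)\log f(t)\,dv\le\int f_0\log f_0\,dv$, and
\begin{equation}\label{weak}
\Big[\int f\varphi\,dv\Big]_0^t=\int_0^t\Big\{\int f\,\partial_t\varphi\,dv+\cQ_B(f,f;\varphi)\Big\}dt'
\end{equation}
for all $\varphi\in C^1(\RR^+;C_0^\infty(\RR^3))$.
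\end{defi}

\begin{theo}\label{main}
Assume \eqref{kernel} with $0<s<1$ and $\gamma+2s>0$. Let $0\le T_0<T_1$, and let $f$ be a weak solution of \eqref{cauchy} such that
\begin{equation}\label{moment}
f\in L^\infty([T_0,T_1];L^1_\ell(\RR^3))\quad\text{for every }\ell\in\NN .
\end{equation}
Then $f\in L^\infty([t_0,T_1];\cS(\RR^3))$ for every $t_0\in\,]T_0,T_1[$.
\end{theo}

This contains both parts of the main theorem of Alexandre, Morimoto, Ukai, Xu and Yang \cite[Theorem 1.2]{amuxy}. They obtain the conclusion for $\gamma>\max\{-2s,-1\}$, and for $-2s<\gamma\le-1$ if in addition the entropy dissipation is integrable on $[T_0,T_1]$. That additional hypothesis is not needed here.

Before \cite{amuxy}, smoothing was known for Maxwellian molecules and for kinetic factors regularized at the origin \cite{AE,DW,HMUY}, and for solutions which already have some derivatives \cite{CH}. Measure initial data were treated later in \cite{MWY}. The proof in \cite{amuxy} is an energy method in Sobolev spaces, starting from $H^{-3/2-\varepsilon}$. It relies on the coercivity estimate and the cancellation lemma of \cite{advw}, on upper bounds for $Q$, and on estimates for the commutator of $Q$ with a time-dependent Fourier multiplier. It also has to justify the energy identity, and it needs a separate argument for $\gamma\le-1$. Recent dyadic versions of the energy method, such as \cite{DGJ} for very soft potentials, likewise rest on coercivity, upper bound and commutator estimates. The approach of \cite{IS} gives a priori estimates for smooth solutions through De Giorgi and Schauder theory.

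None of these tools is used below. We estimate the $L^1$ norm of the part of $f(T)$ with frequencies of size $\lambda$ by inserting one explicit test function in \eqref{weak}, on a time interval slightly longer than $\lambda^{-2s}$. Three observations keep the argument short.
\begin{enumerate}
\item At frequency $\lambda$, only collisions with $|z|\approx1$ and $\theta\approx\lambda^{-1}$ matter, up to a small power of $\lambda$. They form a cutoff operator, for which crude bounds suffice.
\item When its coefficients are frozen, this operator generates convolutions with probability measures. These preserve $L^\infty$ bounds, and on our time interval they damp the frequency $\lambda$ faster than any power of $\lambda$.
\item By translation invariance, two low frequencies cannot produce a high one. So each error term contains the high frequency part of $f$ as a factor, and a small gain of regularity can be repeated without differentiating the equation.
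\end{enumerate}

The closest earlier argument is that of Fournier \cite{fournier}, who builds on \cite{FP,DR}. He approximates the Boltzmann process on a short time interval by a L\'evy process with frozen coefficients, and obtains $B^\alpha_{1,\infty}$ regularity for a small $\alpha>0$ when $s<1/2$, $|\gamma|<1$ and $\gamma+2s>0$. He also suggests that a deterministic version should exist. Our test function is a deterministic form of his idea. What we add is the truncation (1), which handles all $s$ and $\gamma$ together, and the use of (3) to reach $\cS(\RR^3)$. Freezing coefficients one dyadic block at a time is known in the Schauder theory of nonlocal equations \cite{HWZ,HWW}, and the splitting behind (3) is the simplest case of Bony's paralinearization \cite{bony}. The rotation in Lemma \ref{lip} is Tanaka's device \cite{tanaka}. The use of entropy to prevent concentration in Proposition \ref{coer} is classical, see \cite{advw}. Everything we need from these ideas is proved below.

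We write $X\lesssim Y$ for $X\le CY$. The constant may depend on $B$, on $f_0$, on the bounds \eqref{moment} and on fixed indices such as $k,\ell,N$, but never on the frequency $\lambda$ or on the time and velocity variables. The spectrum of a function is the support of its Fourier transform.

Section \ref{s2} truncates the cross section and bounds the resulting symbol from below. Section \ref{s3} constructs the test function and estimates the error it leaves in \eqref{weak}. Theorem \ref{main} is deduced in Section \ref{s4}.

\section{Truncation and a coercive estimate}\label{s2}

From now on $f$ is as in Theorem \ref{main}, and we exclude the trivial case $f_0=0$. Since $f$ is non-negative and continuous with values in $\cD'$, the bounds \eqref{moment} hold at every $t\in[T_0,T_1]$.

In this section and the next, $\lambda$ is a sufficiently large number. We put
\begin{equation}\label{param}
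\kappa=\min\{\gamma+2s,\,2s,\,2-2s\}\in\,]0,1],\qquad M=\lambda^{1/(2|\gamma|+10)} .
\end{equation}
Let $\zeta$ be the continuous function which is $1$ on $[2/M,M]$, is $0$ outside $[1/M,2M]$, and is affine on the two remaining intervals. The truncated cross section is
\[
B_\lambda=\Phi_\lambda(z)\,b_\lambda(\cos\theta),\qquad \Phi_\lambda(z)=|z|^\gamma\zeta(|z|),\qquad b_\lambda=b\,{\bf 1}_{\{1/M\le\lambda\theta\le M\}} .
\]
By \eqref{kernel}, uniformly in $\varepsilon>0$,
\begin{equation}\label{angle}
\int_{\theta\le\varepsilon}b\,\theta^p d\sigma\lesssim\varepsilon^{p-2s}\quad(p>2s),\qquad
\int_{\theta\ge\varepsilon}b\,\theta^p d\sigma\lesssim\varepsilon^{p-2s}\quad(0\le p<2s).
\end{equation}
Together with \eqref{jump}, this gives
\begin{equation}\label{crude}
\begin{gathered}
\Phi_\lambda\lesssim M^{|\gamma|},\qquad |\nabla\Phi_\lambda|\lesssim M^{|\gamma|+1},\qquad \int b_\lambda\,d\sigma\lesssim M^2\lambda^{2s},\\
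|h|\le M^2/\lambda\quad\text{wherever }B_\lambda\ne0 .
\end{gathered}
\end{equation}
We first check that the discarded collisions contribute less than $\lambda^{2s}$.

\begin{lemm}\label{rest}
If $\|\varphi\|_{L^\infty}\lesssim1$ and $\|\nabla^2\varphi\|_{L^\infty}\lesssim\lambda^2$, then
\[
|\cQ_{B-B_\lambda}(g_1,g_2;\varphi)|\lesssim\lambda^{2s}M^{-\kappa}\|g_1\|_{L^1_{\gamma+2}}\|g_2\|_{L^1_{\gamma+2}} .
\]
\end{lemm}

\begin{proof}
Put $y=\lambda|z|\theta$, so that $|\Lambda\varphi|\lesssim\min\{1,y^2\}$ by \eqref{taylor}. We claim that
\begin{equation}\label{rest1}
\int(B-B_\lambda)\min\{1,y^2\}\,d\sigma\lesssim\lambda^{2s}M^{-\kappa}\big(|z|^{\gamma+2s-\kappa}+|z|^{\gamma+2s+\kappa}\big).
\end{equation}
By \eqref{angle} with $\varepsilon=1/(\lambda|z|)$, the left side is always $\lesssim\lambda^{2s}|z|^{\gamma+2s}$. This proves the claim if $|z|\le2/M$ or $|z|\ge M$. For the other $z$, only the angles $\theta<1/(M\lambda)$ and $\theta>M/\lambda$ contribute. We bound $\min\{1,y^2\}$ by $y^{2s+\kappa}$ on the first range and by $y^{2s-\kappa}$ on the second, which is allowed because $0\le2s\pm\kappa\le2$. Then \eqref{angle} gives \eqref{rest1}.

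Both powers of $|z|$ in \eqref{rest1} have exponent in $[0,\gamma+2]$, so they are $\lesssim\la v\ra^{\gamma+2}\la v_*\ra^{\gamma+2}$. The lemma follows.
\end{proof}

For a fixed $z\in\RR^3$, define the translation invariant operator
\[
A_z\psi(v)=\int_{\Sp}B_\lambda(z,\sigma)\big\{\psi(v+h(z,\sigma))-\psi(v)\big\}d\sigma .
\]
Since $\int B_\lambda d\sigma$ is bounded, the substitution $(v,v_*,\sigma)\mapsto(v_*,v,-\sigma)$ shows that
\begin{equation}\label{desym}
\cQ_{B_\lambda}(f,f;\varphi)=\iint f(v_*)f(v)\,A_{v-v_*}\varphi(v)\,dv_*dv .
\end{equation}

\begin{lemm}\label{lip}
If $\|\psi\|_{L^\infty}\lesssim1$ and $\|\nabla\psi\|_{L^\infty}\lesssim\lambda$, then for all $z,w\in\RR^3$
\[
\|A_w\psi-A_z\psi\|_{L^\infty}\lesssim M^{|\gamma|+3}\lambda^{2s}|w-z| .
\]
\end{lemm}

\begin{proof}
As $A_z=0$ for $z$ near $0$, we may assume $z,w\ne0$. Let $O$ be a rotation, about an axis orthogonal to $z$ and $w$, which takes $z/|z|$ to $w/|w|$. Then
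$\|O-I\|=\big|\frac w{|w|}-\frac z{|z|}\big|\le2|w-z|/|z|$, so $\big\||w|O-|z|I\big\|\le3|w-z|$. Hence
\[
|h(w,O\sigma)-h(z,\sigma)|=\tfrac12\Big|\big(|w|O-|z|I\big)\Big(\sigma-\frac z{|z|}\Big)\Big|\le\tfrac32\,\theta\,|w-z|,
\]
where $\theta$ is the angle between $z$ and $\sigma$, and also between $w$ and $O\sigma$. Substitute $O\sigma$ for $\sigma$ in $A_w\psi$ and subtract $A_z\psi$. This gives
\[
|A_w\psi-A_z\psi|\lesssim\int b_\lambda\big\{|\Phi_\lambda(w)-\Phi_\lambda(z)|+\Phi_\lambda(z)\,\lambda\theta\,|w-z|\big\}d\sigma .
\]
We conclude by \eqref{crude} and $\lambda\theta\le M$.
\end{proof}

The operator with coefficients frozen at a point $x\in\RR^3$ is
\[
\cA_{t,x}\psi(v)=\int f(t,v_*)\,A_{x-v_*}\psi(v)\,dv_*=\int\{\psi(v+h)-\psi(v)\}\,\nu_{t,x}(dh).
\]
Here $\nu_{t,x}$ is the image of $f(t,v_*)B_\lambda(x-v_*,\sigma)\,d\sigma dv_*$ under the map $h(x-v_*,\sigma)$. It is a non-negative measure, and by \eqref{crude}
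\begin{equation}\label{nu}
\nu_{t,x}(\RR^3)\lesssim M^{|\gamma|+2}\lambda^{2s},\qquad {\rm supp}\,\nu_{t,x}\subset\{|h|\le M^2/\lambda\}.
\end{equation}
We have $\cA_{t,x}e^{iv\cdot\xi}=-a(t,x,\xi)e^{iv\cdot\xi}$, with the bounded symbol
\[
a(t,x,\xi)=\int(1-e^{ih\cdot\xi})\,\nu_{t,x}(dh).
\]
For $|\xi|\le4\lambda$, Lemma \ref{lip} shows that $a(t,\cdot,\xi)$ is the convolution of $f(t)$ with a compactly supported Lipschitz function independent of $t$. Since $f$ is continuous in $\cD'$ and has constant mass, $a$ is continuous in $(t,x)$.

\begin{prop}\label{coer}
Let $\rho=M^{\kappa/16}$. For $t\in[T_0,T_1]$, $|x|\le\rho$ and $\lambda\le|\xi|\le4\lambda$,
\[
{\rm Re}\,a(t,x,\xi)\gtrsim\lambda^{2s}\rho^{-4}=\lambda^{2s}M^{-\kappa/4}.
\]
\end{prop}

\begin{proof}
We first show that $f(t)$ does not concentrate near a line. Let $m=\int f_0\,dv>0$. The bounds on entropy and energy, with the inequality $y\log(1/y)\le y|v|^2+e^{-|v|^2}$, give $\int f\log^+f\,dv\le C$. Hence
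\[
\int_Ef\,dv\le H|E|+C/\log H
\]
for every measurable $E$ and every $H>1$. By the energy bound we can choose $R$ so that $\int_{|v|>R}f\,dv\le m/4$. The points of $\{|v|\le R\}$ within distance $r$ of a line fill a volume at most $2\pi Rr^2$, so they carry a mass at most $m/4$ if $r>0$ is small. Thus, with $R$ and $r$ independent of $t,x,\xi,\lambda$,
\[
\int_Gf(t,v_*)\,dv_*\ge\frac m2,\qquad G=\big\{v_*\,;\ |v_*|\le R,\ {\rm dist}(v_*,x+\RR\xi)\ge r\big\}.
\]

As $\lambda$ is large, we have $R\le\rho\le M/8$ and $2/M\le r$. Let $v_*\in G$ and $z=x-v_*$. Then $r\le|z|\le2\rho$ and $|z\wedge\xi|\ge r\lambda$. In particular $\Phi_\lambda(z)=|z|^\gamma\gtrsim\rho^{-2}$, because $\gamma>-2$.

Put $\theta_1=1/(4\lambda\rho)$. For $\theta_1/2\le\theta\le\theta_1$ we have $b_\lambda=b$ and $|h\cdot\xi|\le1$, so that $1-\cos(h\cdot\xi)\ge(h\cdot\xi)^2/3$. By \eqref{jump}, the mean of $(h\cdot\xi)^2$ over $\omega$ is at least $\frac18\sin^2\theta\,|z\wedge\xi|^2$. Keeping only these $v_*$ and $\theta$ in the non-negative integral which defines ${\rm Re}\,a$, and using \eqref{kernel}, we get
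\[
{\rm Re}\,a\gtrsim\rho^{-2}\lambda^2\int_{\theta_1/2}^{\theta_1}\theta^{1-2s}d\theta\gtrsim\lambda^{2s}\rho^{2s-4}\ge\lambda^{2s}\rho^{-4}.\qedhere
\]
\end{proof}

\section{Test function and commutator estimate}\label{s3}

Fix a real even $\chi\in\cS(\RR^3)$ with $\hat\chi(\xi)=1$ for $|\xi|\le1$ and $\hat\chi(\xi)=0$ for $|\xi|\ge2$. Put
\[
\chi_\mu=\mu^3\chi(\mu\,\cdot),\qquad S_\mu g=\chi_\mu*g,\qquad P_\lambda=S_{2\lambda}-S_\lambda .
\]
The spectrum of $P_\lambda g$ lies in $\{\lambda\le|\xi|\le4\lambda\}$. Since $\la v\ra\lesssim\la v-w\ra\la w\ra$, we have, uniformly in $\mu\ge1$ and for $\ell\ge0$,
\begin{equation}\label{young}
\|S_\mu g\|_{L^1_\ell}\le\big\||\chi_\mu|*|g|\big\|_{L^1_\ell}\lesssim\|g\|_{L^1_\ell},\qquad
\|\nabla^kS_\mu g\|_{L^\infty_\ell}\lesssim\mu^{3+k}\|g\|_{L^1_\ell}.
\end{equation}

We work on a time interval of length
\[
\tau=\lambda^{-2s}M^{\kappa/2},
\]
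which tends to $0$ as $\lambda\to\infty$ by \eqref{param}. Let $T\in[T_0+\tau,T_1]$, and let $q$ be a real measurable function with $|q|\le{\bf 1}_{\{|v|\le\lambda\}}$. Then $\psi=P_\lambda q$ satisfies
\begin{equation}\label{psi}
\|\nabla^k\psi\|_{L^\infty}\lesssim\lambda^k,\qquad\|\hat\psi\|_{L^1}\lesssim\lambda^3\|q\|_{L^1}\lesssim\lambda^6 .
\end{equation}
For $t\in[T-\tau,T]$, the function
\begin{equation}\label{u}
u(t,x,v)=(2\pi)^{-3}\int\exp\Big(iv\cdot\xi-\int_t^Ta(t',x,\xi)\,dt'\Big)\hat\psi(\xi)\,d\xi
\end{equation}
solves the backward problem frozen at $x$, in which $\cA_{t,x}$ acts on the variable $v$:
\begin{equation}\label{frozen}
\partial_tu+\cA_{t,x}u=0,\qquad u(T,x,\cdot)=\psi .
\end{equation}
Our test function is its average over the points $x$ near $v$:
\begin{equation}\label{phi}
\varphi(t,v)=\int\chi_\mu(v-x)\,u(t,x,v)\,dx,\qquad\mu=\sqrt\lambda=M^{|\gamma|+5}.
\end{equation}
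Note that $\varphi(T)=\psi$. By \eqref{u}, for fixed $\lambda$ all $v$-derivatives of $u$ and $\partial_tu$ are bounded and continuous in $(t,x,v)$. So all $v$-derivatives of $\varphi$ and $\partial_t\varphi$ are bounded and continuous in $(t,v)$.

\begin{lemm}\label{test}
The functions $u$ and $\varphi$ are real and have the following properties.

\noindent{\em 1)} $|\nabla_v^ku|+|\nabla_v^k\varphi|\lesssim\lambda^k$ for every $k\ge0$.

\noindent{\em 2)} If $g\in L^1$ has spectrum in $\{|\xi|\le\lambda/2\}$, then $\int g\,\varphi\,dv=\int g\,\partial_t\varphi\,dv=0$.

\noindent{\em 3)} $\big|\int f(T-\tau)\,\varphi(T-\tau)\,dv\big|\lesssim\lambda^{-N}$ for every $N$.
\end{lemm}

\begin{proof}
1) Fix $t,x$ and put $\nu=\int_t^T\nu_{t',x}\,dt'$. The compound Poisson law
\[
\Pi=e^{-\nu(\RR^3)}\sum_{n\ge0}\frac{\nu^{*n}}{n!}
\]
is a probability measure, and $\int e^{iy\cdot\xi}\,\Pi(dy)=\exp(-\int_t^Ta\,dt')$. Therefore $u(t,x,v)=\int\psi(v+y)\,\Pi(dy)$. So $u$ is real, and its bound follows from \eqref{psi}. The bound for $\varphi$ follows by the Leibniz rule, since $\|\nabla^j\chi_\mu\|_{L^1}\lesssim\mu^j\le\lambda^j$.

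2) For each $x$, the Schwartz function $v\mapsto\chi_\mu(v-x)u(t,x,v)$ has spectrum in $\{|\xi|\ge\lambda-2\mu\}$. As $\lambda-2\mu>\lambda/2$, its integral against $g$ vanishes. The same holds with $\partial_tu$ in place of $u$. Now integrate in $x$.

3) For $|x|\le\rho$, Proposition \ref{coer}, \eqref{psi} and \eqref{u} give $|u(T-\tau,x,v)|\lesssim\lambda^6\exp(-cM^{\kappa/4})$ with some $c>0$. For $|x|>\rho$ we use $|u|\lesssim1$. By \eqref{young} and \eqref{moment}, the integral in question is
\[
\lesssim\lambda^6e^{-cM^{\kappa/4}}+\int_{|x|>\rho}\big(|\chi_\mu|*f(T-\tau)\big)(x)\,dx\lesssim\lambda^6e^{-cM^{\kappa/4}}+\rho^{-\ell}
\]
for every $\ell$. This suffices, because $M$ and $\rho$ are positive powers of $\lambda$.
\end{proof}

We now split the solution into low and high frequencies,
\[
f=f^\flat+f^\sharp,\qquad f^\flat=S_{\lambda/8}f .
\]
By \eqref{young}, both parts are bounded in every $L^1_\ell$. The point of the next estimate is that its right side contains only $f^\sharp$.

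\begin{prop}\label{error}
For every $t\in[T-\tau,T]$,
\[
\Big|\int f\,\partial_t\varphi\,dv+\cQ_B(f,f;\varphi)\Big|\lesssim\lambda^{2s}M^{-\kappa}\|f^\sharp(t)\|_{L^1_{\gamma+2}} .
\]
\end{prop}

\begin{proof}
We omit $t$ from the notation. Split $B=B_\lambda+(B-B_\lambda)$, apply \eqref{desym} to the first part, and insert in both parts
\[
f(v_*)f(v)=f(v_*)f^\sharp(v)+f^\sharp(v_*)f^\flat(v)+f^\flat(v_*)f^\flat(v).
\]
The last product contributes nothing to either part. To see this, take $(v,z)$ as variables and integrate first in $v$, for fixed $z$ and $\theta$. This is allowed by \eqref{taylor} and \eqref{crude}. We obtain means over $\omega$ of the integrals
\[
\int f^\flat(v-z)f^\flat(v)\,\varphi(v+y)\,dv,\qquad y\in\{h,\,-z-h,\,0,\,-z\},
\]
in which $y$ does not depend on $v$. The function $f^\flat\in L^1\cap L^\infty$ has spectrum in $\{|\xi|\le\lambda/4\}$. So a product of two of its translates has spectrum in $\{|\xi|\le\lambda/2\}$, and these integrals vanish by part 2) of Lemma \ref{test}. For the same reason $\int f^\flat\partial_t\varphi\,dv=0$. The quantity to be estimated is therefore $I_1+I_2+I_3$, where
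\begin{align*}
I_1&=\int f^\sharp(v)\big\{\partial_t\varphi(v)+\cA_v\varphi(v)\big\}dv,\\
I_2&=\int f^\flat(v)\Big\{\int f^\sharp(v_*)\,A_{v-v_*}\varphi(v)\,dv_*\Big\}dv,\\
I_3&=\cQ_{B-B_\lambda}(f,f^\sharp;\varphi)+\cQ_{B-B_\lambda}(f^\sharp,f^\flat;\varphi).
\end{align*}
By part 1) of Lemma \ref{test}, Lemmas \ref{rest} and \ref{lip} apply to $\varphi$ and to $u(x,\cdot)$. In particular, Lemma \ref{rest} gives the required bound for $I_3$.

For $I_1$, it follows from \eqref{frozen} and \eqref{phi} that
\begin{align*}
\partial_t\varphi(v)+\cA_v\varphi(v)&=\int\chi_\mu(v-x)\big[(\cA_v-\cA_x)u(x,\cdot)\big](v)\,dx\\
&\quad+\iint\big\{\chi_\mu(v+h-x)-\chi_\mu(v-x)\big\}u(x,v+h)\,dx\,\nu_v(dh).
\end{align*}
By Lemma \ref{lip}, the modulus of the first term is
\[
\lesssim M^{|\gamma|+3}\lambda^{2s}\int|\chi_\mu(v-x)|\,|v-x|\,dx\lesssim M^{|\gamma|+3}\lambda^{2s}\mu^{-1}.
\]
The second term is the commutator with $\chi_\mu$. Its integral in $x$ is $O(\mu|h|)$, so by \eqref{nu} this term is $O(M^{|\gamma|+4}\lambda^{2s}\mu/\lambda)$. Since $\mu/\lambda=\mu^{-1}=M^{-|\gamma|-5}$, we get
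\[
|I_1|\lesssim\lambda^{2s}M^{-1}\|f^\sharp\|_{L^1}.
\]

For $I_2$, fix $v$ and put $F(v_*)=A_{v-v_*}\varphi(v)$. This function is bounded, and by Lemma \ref{lip} its Lipschitz constant is $\lesssim M^{|\gamma|+3}\lambda^{2s}$. Since $S_{\lambda/16}f^\sharp=0$ and $\chi$ is even,
\[
\Big|\int f^\sharp F\,dv_*\Big|=\Big|\int f^\sharp\,(F-S_{\lambda/16}F)\,dv_*\Big|\lesssim M^{|\gamma|+3}\lambda^{2s-1}\|f^\sharp\|_{L^1}.
\]
Hence $|I_2|\lesssim\lambda^{2s}M^{-1}\|f^\sharp\|_{L^1}$ as well. As $\kappa\le1$, the proof is complete.
\end{proof}

\section{Smoothing effect in $L^1$}\label{s4}

Put $\delta=\kappa/(4|\gamma|+20)$, so that $M^{-\kappa/2}=\lambda^{-\delta}$. The results of Section \ref{s3} combine into a single inequality.

\begin{prop}\label{gain}
For every $N$, all large $\lambda$ and all $T\in[T_0+\tau,T_1]$,
\[
\|P_\lambda f(T)\|_{L^1}\lesssim\lambda^{-\delta}\sup_{T-\tau\le t\le T}\|(1-S_{\lambda/8})f(t)\|_{L^1_{\gamma+2}}+\lambda^{-N}.
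\]
\end{prop}

\begin{proof}
Let $\varphi$ be given by \eqref{phi} with $q={\bf 1}_{\{|v|\le\lambda\}}\,{\rm sgn}\,P_\lambda f(T)$. We first check that it may be used as a test function. Take $\beta\in C_0^\infty(\RR^3)$ equal to $1$ near $0$. The function $\beta(v/n)\varphi(t,v)$, extended in a $C^1$ way to all $t\ge0$, is admissible in \eqref{weak}. Subtract the identities at the times $T$ and $T-\tau$, and let $n\to\infty$. The second derivatives in $v$ are bounded uniformly in $n$, so \eqref{taylor}, \eqref{moment} and dominated convergence give
\[
\Big[\int f\varphi\,dv\Big]_{T-\tau}^T=\int_{T-\tau}^T\Big\{\int f\,\partial_t\varphi\,dv+\cQ_B(f,f;\varphi)\Big\}dt .
\]
The term at time $T$ is
\[
\int f(T)\,P_\lambda q\,dv=\int_{|v|\le\lambda}|P_\lambda f(T)|\,dv .
\]
It differs from $\|P_\lambda f(T)\|_{L^1}$ by at most $\lambda^{-N}\|P_\lambda f(T)\|_{L^1_N}\lesssim\lambda^{-N}$. The term at time $T-\tau$ is $O(\lambda^{-N})$ by part 3) of Lemma \ref{test}. The right side is controlled by Proposition \ref{error}, and $\tau\lambda^{2s}M^{-\kappa}=\lambda^{-\delta}$.
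\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $t_0$ and $\alpha$. For $\alpha\ge0$, consider the assertion that, for every $t_0\in\,]T_0,T_1[$,
\begin{equation}\label{induction}
\sup_{t_0\le t\le T_1}\|(1-S_\lambda)f(t)\|_{L^1}\lesssim\lambda^{-\alpha}\qquad(\lambda\ge1).
\end{equation}
It is true for $\alpha=0$. Assume that it holds for some $\alpha$. H\"older's inequality gives
\[
\|g\|_{L^1_\ell}\le\|g\|_{L^1}^{1-\eta}\|g\|_{L^1_{\ell/\eta}}^{\eta}\qquad(0<\eta<1).
\]
Choose $\eta$ with $\alpha\eta\le\delta/2$. By \eqref{young} and \eqref{moment} we obtain, for every $\ell\ge0$ and every $t_0\in\,]T_0,T_1[$,
\begin{equation}\label{weighted}
\sup_{t_0\le t\le T_1}\|(1-S_\lambda)f(t)\|_{L^1_\ell}\lesssim\lambda^{-\alpha+\delta/2}\qquad(\lambda\ge1).
\end{equation}
Fix $t_0$. For large $\lambda$ we have $t_0-\tau\ge(T_0+t_0)/2$. So Proposition \ref{gain}, together with \eqref{weighted} on $[(T_0+t_0)/2,T_1]$, yields
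\[
\sup_{t_0\le t\le T_1}\|P_\lambda f(t)\|_{L^1}\lesssim\lambda^{-\alpha-\delta/2}.
\]
For bounded $\lambda\ge1$ this is trivial. Since $(1-S_\lambda)f=\sum_{j\ge0}P_{2^j\lambda}f$ in $L^1$, we obtain \eqref{induction} with $\alpha+\delta/2$ in place of $\alpha$. The number $\delta$ depends only on $\gamma$ and $s$. Hence \eqref{induction} and \eqref{weighted} hold for every $\alpha$.

Finally, $P_\lambda=S_{4\lambda}P_\lambda$ and $P_\lambda=(1-S_\lambda)-(1-S_{2\lambda})$. So \eqref{young} and \eqref{weighted}, with $\alpha$ large, give for all $k,\ell\in\NN$ and $t\in[t_0,T_1]$
\[
\|\nabla^kP_\lambda f(t)\|_{L^\infty_\ell}\lesssim\lambda^{3+k}\|P_\lambda f(t)\|_{L^1_\ell}\lesssim\lambda^{-1},\qquad\|\nabla^kS_1f(t)\|_{L^\infty_\ell}\lesssim1 .
\]
The series $f(t)=S_1f(t)+\sum_{j\ge0}P_{2^j}f(t)$ therefore converges in $\cS(\RR^3)$, and every Schwartz seminorm of $f(t)$ is bounded on $[t_0,T_1]$.
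\end{proof}

\end{document}
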